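\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\subsection}[1]{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\newcommand{\np}{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Kb}{\overline{\mathbf{K}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
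\newcommand{\lord}{\operatorname{ord}^{\log}}
\newcommand{\ess}{\mathrm{ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The optimal Roth constant for varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an algebraic point $x$ of a polarized variety $(X,L)$ over a function field of characteristic zero we attach a constant $\rho_x(L)$, defined by the vanishing at $x$ of tensor differentials. It is at least the asymptotic volume constant $\beta_x(L)$. Taking as input the recently announced truncated Vojta inequality, we show that $\rho_x(L)$ may replace $\beta_x(L)$ in Grieve's Roth type theorem. Over the function field of a curve we prove two results which do not use that input. First, if $x$ is a smooth point or $X$ is rationally connected, then no larger lower bound for the essential approximation constant holds over all finite extensions. Second, the lower bound holds up to a factor $1-1/d$ at generic points of degree $d$.
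\end{abstract}

\maketitle

\section{Introduction}

This article asks how well an algebraic point of a projective variety over a function field can be approximated by Zariski dense sets of rational points. We start from the Roth type theorem of Grieve \cite{Grieve}. Our main results, stated in \S\ref{results}, replace its constant by a larger one and show that the new constant is optimal.

\subsection{Motivation}\label{motivation}
Let $\kk$ be an algebraically closed field of characteristic zero and $\KK$ the function field of an irreducible projective $\kk$-variety $Y$ which is non-singular in codimension $1$. Fix a prime divisor $\fp\subseteq Y$ and an extension of its absolute value to $\Kb$. Let $X\subseteq\PP^N_\KK$ be a geometrically irreducible variety of dimension $n\geq1$, put $L=\Osh(1)|_X$, and let $x\in X(\Kb)$. We keep this notation throughout.

The approximation constant $\alpha_x(L)$ of McKinnon and Roth \cite{MR} compares the height of rational points with their proximity to $x$. The essential constant $\alpha^\ess_x(L)$ does the same after a proper closed subset has been discarded; see \S\ref{constants}. In analogy with \cite{MR}, Grieve \cite[Theorem 1.1 and Corollary 7.2]{Grieve} proved that
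\begin{equation}\label{beta}
\alpha^\ess_x(L)\geq\beta_x(L)=\int_0^\infty\frac{\Vol(L-\gamma E)}{\Vol(L)}\,d\gamma,
\end{equation}
where $E$ is the exceptional divisor of the blow-up of $X_{\Kb}$ at $x$. So either $\alpha_x(L)\geq\beta_x(L)$, or $\alpha_x(L)$ is computed on a proper subvariety. Later consequences of the subspace theorem, such as \cite{RW}, \cite{RV} and \cite{Grieve2}, allow more general targets but retain constants of this type.

A second bound comes from Vojta's conjecture. As Lehmann, McKinnon and Satriano \cite[\S3]{LMS} show over number fields, it gives
\begin{equation}\label{fujita}
\alpha^\ess_x(L)\geq n/t\quad\text{if $X$ is smooth and $K_X+tL$ is pseudo-effective.}
\end{equation}
Proofs of the truncated form of this conjecture were announced in December 2026. See \cite{OpenAI} and the account in \cite[\S1]{Levin} for number fields, and Peng's preprint \cite{Peng} for function fields. We state the function field inequality that we need in \S\ref{vojta} and call it (V). We have not checked its proof, and we mark each result which depends on it.

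Neither \eqref{beta} nor \eqref{fujita} is the right bound in general, and neither is their maximum.

\subsection{Statement of results and outline of their proof}\label{results}
A \emph{tensor of type $(a,b)$}, for integers $a\geq0$ and $b\geq1$, is a nonzero section
$$s\in\H^0\bigl(X',(\Omega^1_{X'/\KK})^{\otimes a}\otimes L^{\otimes b}\bigr)$$
on a resolution $X'$ of $X$. Note that $s$ is defined over $\KK$. If $x$ is a smooth point, our constant is
\begin{equation}\label{rho:smooth}
\rho_x(L)=\sup\left\{\frac{a+\ord_x(s)}{b} : s\text{ is a tensor of type }(a,b)\right\}.
\end{equation}
The definition at an arbitrary point is \eqref{rho}. We show in Proposition \ref{compare} that $\rho_x(L)$ dominates both bounds above. In \S\ref{examples} there is a threefold on which those bounds are $19/6$ and $3$, while $\rho_x(L)\geq4$.

\begin{theorem}\label{lower}
Assume {\rm(V)}. Then $\alpha^\ess_x(L)\geq\rho_x(L)$. In particular, either
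$$\alpha_x(L)\geq\rho_x(L)\geq\beta_x(L)$$
or $\alpha_{x,X}(L)=\alpha_{x,W}(L|_W)$ for some proper subvariety $W\subsetneq X$.
\end{theorem}

The matching upper bound is a Dirichlet type theorem, and it does not depend on (V). We call $X$ rationally connected if a resolution of $X_{\Kb}$ is.

\begin{theorem}\label{upper}
Let $\KK$ be the function field of a curve. Suppose that $x$ is a smooth point or that $X$ is rationally connected. For every $r>\rho_x(L)$ there is a finite extension $\KK'\subseteq\Kb$ of $\KK$ such that $\alpha^\ess_x(L;\KK')\leq r$.
\end{theorem}

\begin{corollary}\label{exact}
Assume {\rm(V)}. In the setting of Theorem \ref{upper},
$$\inf_{[\KK':\KK]<\infty}\alpha^\ess_x(L;\KK')=\rho_x(L).$$
\end{corollary}

For sufficiently general points, most of Theorem \ref{lower} can also be proved without (V). Let $x_1=x,x_2,\dots,x_d$ be the conjugates of $x$ over $\KK$. We call $x$ \emph{generic} if $Y$ descends to a variety $Y_0$ over an algebraically closed field $\kk_0\subseteq\kk$, and $X$ descends to $X_0$ over $\KK_0=\kk_0(Y_0)$, in such a way that $(x_1,\dots,x_d)$ lies over the generic point of $X_0^d$. If $Y$ is a complex curve and $X$ is rationally connected, such points exist in every degree; see \S\ref{existence}.

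\begin{theorem}\label{generic}
Let $\KK$ be the function field of a curve and let $x$ be generic of degree $d\geq2$. Then $\alpha^\ess_x(L)\geq(1-1/d)\rho_x(L)$.
\end{theorem}

To prove Theorem \ref{lower}, we regard a dense set of very good approximations as a movable curve class. A tensor forces the logarithmic cotangent bundle to have a subsheaf of positive slope for this class. Following the method of Campana and P\u{a}un \cite{CP}, we obtain a fibration, and we apply (V) to its base.

To prove Theorem \ref{upper}, we use the duality of \cite{BDPP}, in the form given by \cite{BFJ}, to turn the absence of tensors into a curve with positive tangent directions. We pull this curve back by Frobenius, as in Mori's work, and lift it to characteristic zero. This device is used to construct free curves in \cite{JLR}. It produces high contact with $x$ at many places. A degeneration of the base curve then moves all of that contact to a single place.

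We do not decide whether $\KK'=\KK$ suffices in Theorem \ref{upper} when $x$ is defined over the completion $\KK_\fp$. That statement would imply weak approximation at one place for rationally connected varieties. Nor do we prove optimality when $\dim Y>1$.

\section{Preliminaries: Heights, Weil functions, and approximation constants}

\np{\bf Heights and Weil functions.}
Fix a very ample polarization of $Y$. A prime divisor $\mathfrak q\subseteq Y$ gives the absolute value $|z|_{\mathfrak q}=\exp(-\deg(\mathfrak q)\ord_{\mathfrak q}(z))$, and these determine logarithmic heights $h_{\mathcal M}$ for line bundles $\mathcal M$. For $h_L\geq0$ we take the standard height of $\PP^N$. Put
$$\lambda_x(y)=-\log\frac{\max_{i,j}|x_iy_j-x_jy_i|_\fp}{\max_i|x_i|_\fp\max_j|y_j|_\fp},$$
where subscripts denote homogeneous coordinates.

A nonzero ideal sheaf $\fa$ on a projective variety has a Weil function $\lambda_\fa$ at $\fp$; see \cite{Silverman}. Up to bounded functions it is nonnegative and compatible with pull-back, and
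$$\lambda_{\fa\mathfrak b}=\lambda_\fa+\lambda_{\mathfrak b},\qquad\lambda_{\fa+\mathfrak b}=\min(\lambda_\fa,\lambda_{\mathfrak b}).$$
We write $\fm_x$ for the ideal of the closed point of $X$ below $x$. Thus $\lambda_x\leq\lambda_{\fm_x}+O(1)$.

\np\label{constants}{\bf Approximation constants.}
As in \cite[\S3]{Grieve}, $\alpha_x(L)$ is the infimum of those $r$ for which some sequence of distinct points $y_i\in X(\KK)$, of unbounded height, satisfies $\lambda_x(y_i)\to\infty$ and $h_L(y_i)\leq r\lambda_x(y_i)+O(1)$. We let $\alpha^\ess_x(L)$ be the supremum of those $r\geq0$ for which
\begin{equation}\label{roth}
r\lambda_x(y)\leq h_L(y)+O(1)
\end{equation}
holds for all $y\in X(\KK)$ outside a proper closed subset. For a finite extension $\KK'\subseteq\Kb$, we define $\alpha^\ess_x(L;\KK')$ by taking $\KK'$ as ground field, with the single place induced from $\Kb$.

\np{\bf Limits.}
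An ultrafilter on the rational points of an irreducible variety is \emph{generic} if it contains the complement of every proper closed subset. Any decreasing sequence of Zariski dense sets belongs to a generic ultrafilter.

\section{Tensors and the constant $\rho_x(L)$}

\np{\bf Logarithmic orders.}
The space of tensors of a given type does not depend on the resolution. Let $F$ be a prime divisor on a smooth variety over $X$, with local equation $z_1$, and let $z_1,\dots,z_m$ be \'etale coordinates at its generic point. Expand a section $s$ of $(\Omega^1)^{\otimes a}\otimes L^{\otimes b}$ in the frame $dz_1/z_1,dz_2,\dots,dz_m$ of $\Omega^1(\log F)$. We write $\lord_F(s)$ for the least order along $F$ of a coefficient. Note that $\lord_F(dz)\geq\ord_F(z)$ for every rational function $z$. Define
\begin{equation}\label{rho}
\rho_F(L)=\sup_s\frac{\lord_F(s)}{b},\qquad\rho_x(L)=\inf_F\frac{\rho_F(L)}{\ord_F(\fm_x)}.
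\end{equation}
Here $s$ runs over tensors of all types $(a,b)$, and $F$ over the prime divisors on resolutions of $X$ with $\ord_F(\fm_x)>0$.

Suppose that $x$ is a smooth point. Expanding $s$ in the differentials of local parameters gives $\lord_F(s)\geq(a+\ord_x(s))\ord_F(\fm_x)$. Equality holds for the exceptional divisor of the blow-up of $\fm_x$. So \eqref{rho} agrees with \eqref{rho:smooth}.

\np\label{monomial}{\bf Monomial valuations.}
Let $E_j$, for $j\in J$, be the components of a simple normal crossings divisor on a resolution $X'$, and let $T$ be an irreducible component of their intersection. Given positive integers $n_j$, let $\fa$ be the ideal which equals $\sum_j\Osh(-n_jE_j)$ near $T$ and is trivial off $T$. Let $w$ be the monomial valuation at the generic point of $T$ with $w(E_j)=1/n_j$. It is a rational multiple of some $\ord_F$, and we let $w(s)$ be the same multiple of $\lord_F(s)$.

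\begin{lemma}\label{pullback}
Let $g:V\to X'$ be a dominant morphism from a smooth variety and $\Gamma\subseteq V$ a prime divisor. Then $\lord_\Gamma(g^*s)\geq w(s)\ord_\Gamma(\fa)$ for every tensor $s$.
\end{lemma}

\begin{proof}
We may assume that the generic point of $\Gamma$ maps into $T$. Near its image choose \'etale coordinates $z_i$ with $E_j=\{z_j=0\}$ for $j\in J$. Put $\omega_j=1/n_j$ for $j\in J$ and $\omega_i=0$ otherwise. Write $s=\sum_Is_I\,dz_{i_1}\otimes\dots\otimes dz_{i_a}$. The divisor $F$ comes from a toric modification in the $z_j$, so the $dz_j/z_j$ and the remaining $dz_i$ form a frame of $\Omega^1(\log F)$ at its generic point. Hence
$$w(s)=\min_I\bigl(w(s_I)+\omega_{i_1}+\dots+\omega_{i_a}\bigr).$$
The monomials in the $z_j$ of weight at least $w(s_I)$ generate an ideal which is primary along $T$. This ideal therefore contains $s_I$. Since $\ord_\Gamma(z_i)\geq\omega_i\ord_\Gamma(\fa)$, we get $\ord_\Gamma(s_I)\geq w(s_I)\ord_\Gamma(\fa)$ and $\lord_\Gamma(dz_i)\geq\omega_i\ord_\Gamma(\fa)$. The lemma follows.
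\end{proof}

\np{\bf Comparison with earlier constants.}
The volume constant arises from one particular tensor, a generalized Wronskian. Wronskians play the same role in the function field subspace theorem; compare \cite{Osgood} and \cite{Wang}.

\begin{proposition}\label{compare}
\begin{enumerate}
\item[(a)] We have $\rho_x(L)\geq\beta_x(L)$.
\item[(b)] If $x$ is a smooth point, $t>0$, and $K_{X'}+tL$ is pseudo-effective, then $\rho_x(L)\geq n/t$.
\item[(c)] If $x$ is a smooth point and $X$ is not rationally connected, then $\rho_x(L)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $F$ as in \eqref{rho}, on a resolution $X'$ on which $\fm_x$ becomes invertible. Put $U=\H^0(X',L^{\otimes b})$ and $R=\dim U$. Let $\mathcal K_{-1}=U\otimes\Osh_{X'}$, and let $\mathcal K_j$ be the kernel of its map to the $j$-jets of $L^{\otimes b}$. Then $\mathcal K_j=0$ for large $j$, and $\mathcal K_{j-1}/\mathcal K_j$ embeds in $\operatorname{Sym}^j\Omega^1\otimes L^{\otimes b}$, with rank $r_j$ say. Taking determinants in codimension one and extending gives a nonzero map
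$$\det U\otimes\Osh_{X'}\to\bigotimes_j\textstyle\bigwedge^{r_j}(\operatorname{Sym}^j\Omega^1)\otimes L^{\otimes bR}\subseteq(\Omega^1)^{\otimes a}\otimes L^{\otimes bR}.$$
This is a tensor $s$ of type $(a,bR)$, where $a=\sum jr_j$.

Let $F^\circ$ be a component of $F_{\Kb}$ above $x$, and $s_1,\dots,s_R$ any basis of $U_{\Kb}$. Up to constants, the coefficients of $s$ in a logarithmic frame along $F^\circ$ are determinants $\det(P_is_l)$. Here the $P_i$ are monomials in $z_1\partial_1,\partial_2,\dots,\partial_n$, and $r_j$ of them have degree $j$. Indeed, an operator of order $j$ acts on $\mathcal K_{j-1}$ through its symbol and kills $\mathcal K_j$. These operators do not lower the order along $F^\circ$, so $\lord_F(s)\geq\sum_l\ord_{F^\circ}(s_l)$. With a basis adapted to the subspaces $\H^0(bL-jE)$ we obtain
$$\frac{\rho_F(L)}{\ord_F(\fm_x)}\geq\frac{1}{bR}\sum_{j\geq1}h^0(X'_{\Kb},bL-jE).$$
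The right side tends to $\beta_x(L)$ as $b\to\infty$.

(b) For rational $t'>t$ the divisor $K_{X'}+t'L$ is big. Now use $\Osh(jK_{X'})\subseteq(\Omega^1)^{\otimes nj}$.

(c) The existence of tensors of a given type can be tested over $\Kb$. There we may assume that the maximal rationally connected fibration is a morphism to a smooth projective variety $Z$ of positive dimension. By \cite{GHS} and \cite{BDPP}, $K_Z$ is pseudo-effective. So $K_Z+\epsilon A$ is big for $A$ ample and every $\epsilon>0$. The pull-back of $A$ embeds in a power of $L$. We thus get tensors with $a/b$ arbitrarily large.
\end{proof}

\np\label{examples}{\bf Examples.}
On $\PP^1$ a tensor of type $(a,b)$ is a section of $\Osh(b-2a)$. A point of degree $d$ therefore has $\rho_x(\Osh(1))=\max(1/d,1/2)$. These are the constants of Liouville and Roth.

Let $S$ be a smooth cubic surface and $x'$ a point on none of its lines. The volume of $-K_S-\gamma E$ is $3-\gamma^2$ on $[0,3/2]$ and $3(2-\gamma)^2$ on $[3/2,2]$. So $\beta_{x'}(-K_S)=7/6$, whereas $\rho_{x'}(-K_S)\geq2$. Here Theorem \ref{generic} already improves \eqref{beta} when $d\geq3$.

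Now let $X=S\times\PP^1$, let $L=\Osh(-K_S)\boxtimes\Osh(4)$, and let $x$ lie over $x'$. The constant $\beta$ is an average order of vanishing and is additive in products, so $\beta_x(L)=19/6$. The bound \eqref{fujita} is $3$. But $L^{-1}=\omega_S\boxtimes\omega_{\PP^1}^{\otimes2}$ gives a tensor of type $(4,1)$, so $\rho_x(L)\geq4$.

\section{Vojta's inequality and height bounds from tensors}

\np\label{vojta}{\bf The truncated inequality.}
Let $\KK=\kk(B)$ for a smooth projective curve $B$. For a divisor $\Delta$ on a projective $\KK$-variety $Z$ and $z\in Z(\KK)$ off $\Delta$, let $N^{(1)}_\Delta(z)$ be the number of points of $B$ over which $z$ meets $\Delta$ in a fixed model. The following is the case of rational points of the function field form of \cite[Conjecture 2.3]{Vojta}; see \cite{Peng}.

\medskip\noindent{\bf (V)} \emph{For every such $\KK$, let $Z$ be a smooth, projective, geometrically irreducible $\KK$-variety, $\Delta$ a simple normal crossings divisor, $A$ an ample divisor, and $\epsilon>0$. Then
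$$h_{K_Z+\Delta}(z)\leq N^{(1)}_\Delta(z)+\epsilon h_A(z)+O(1)$$
for all $z\in Z(\KK)$ outside a proper closed subset.}

\medskip
It is enough to know (V) for $\kk=\mathbb C$. A failure would be witnessed by countably many points, and so would occur over a countable field of constants, which embeds in $\mathbb C$.

\np{\bf Logarithmic tensors.}
We use three further results, all in characteristic zero.
\begin{enumerate}
\item[(i)] For a real movable curve class $\gamma$ on a smooth projective variety, torsion-free sheaves have Harder--Narasimhan filtrations. The slopes $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products \cite[\S2 and Theorem 4.2]{GKP}.
\item[(ii)] A foliation with $\mu_{\min}>0$ for such a class has algebraic leaves \cite[Theorem 1.1]{CP}.
\item[(iii)] After modifications of source and target, a dominant morphism becomes a toroidal morphism of smooth varieties with simple normal crossings boundaries. The boundary of the source can be required to contain the preimage of a given proper closed subset \cite[Theorem 1.1]{ADK}.
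\end{enumerate}

\begin{proposition}\label{logtensor}
Assume {\rm(V)} and let $\KK=\kk(B)$. Let $V$ be smooth, projective and geometrically irreducible, with an ample divisor $A$ and a simple normal crossings divisor $D$. Let $\mathcal M$ be a line bundle with a nonzero map to $\Omega^1_V(\log D)^{\otimes a}$. Consider a generic ultrafilter on $V(\KK)$ along which $h_A\to\infty$ and $N^{(1)}_D$ is bounded. Then $\lim h_{\mathcal M}/h_A\leq0$.
\end{proposition}

\begin{proof}
For a line bundle $\mathcal N$ on $V_{\Kb}$ put $\gamma(\mathcal N)=\lim h_{\mathcal N}/h_A$. This is additive and Galois invariant. It is nonnegative on effective divisors, hence on ample ones, and so it vanishes on numerically trivial bundles. Thus $\gamma$ is a movable curve class, by \cite{BDPP}.

Suppose that $\gamma(\mathcal M)>0$. By (i), $\mu_{\max}(\Omega^1_V(\log D))>0$. Let $\mathcal G\subseteq T_V(-\log D)$ be the part of the Harder--Narasimhan filtration with positive slopes, possibly zero. It is defined over $\KK$. The quotient $\mathcal Q$ has rank $p>0$. Its slopes are at most zero, and one is negative. So $\mathcal N=\det\mathcal Q^\vee$ has $\gamma(\mathcal N)>0$, and there is a nonzero map $\mathcal N\to\Omega^p_V(\log D)$.

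The Lie bracket induces a linear map $\mathcal G\otimes\mathcal G\to\mathcal Q$, which is zero by (i). The saturation of $\mathcal G$ in $T_V$ is therefore a foliation. If it is nonzero, it has $\mu_{\min}>0$ because it contains $\mathcal G$ with torsion quotient. By (ii), its field of first integrals defines a dominant map $\varphi:V\dashrightarrow Z$ over $\KK$, with $\dim Z=p$ and $\mathcal Q^\vee=\varphi^*\Omega^1_Z$ at the generic point. If $\mathcal G=0$ we take $Z=V$.

By (iii) we may choose a modification $\mu:V'\to V$ so that $\varphi:(V',\Delta')\to(Z,\Delta)$ is toroidal and $D'=\mu^{-1}(D)_{\mathrm{red}}\subseteq\Delta'$. Then $\varphi^*\Omega^1_Z(\log\Delta)$ is a subbundle of $\Omega^1_{V'}(\log\Delta')$. The composite
$$\mu^*\mathcal N\to\Omega^p_{V'}(\log D')\subseteq\Omega^p_{V'}(\log\Delta')$$
therefore factors through the line subbundle $\varphi^*\Osh(K_Z+\Delta)$.

Let $\Gamma$ be the sum of the components of $\varphi^{-1}(\Delta)$ not contained in $D'$. Along each of them the residue is nonzero on $\varphi^*\Omega^1_Z(\log\Delta)$, so a generator of the determinant of this subbundle has a pole. Sections of $\mu^*\mathcal N$ have no pole there. Hence $\varphi^*(K_Z+\Delta)-\Gamma-\mu^*\mathcal N$ is effective. Moreover
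$$N^{(1)}_\Delta(\varphi(y))\leq N^{(1)}_D(y)+h_\Gamma(y)+O(1).$$
Ample heights of $\varphi(y)$ are $O(h_A(y))+O(1)$ on a dense open set. So (V) gives, for every $\epsilon>0$ and outside a proper closed subset,
$$h_{\mathcal N}(y)\leq h_{K_Z+\Delta}(\varphi(y))-h_\Gamma(y)+O(1)\leq N^{(1)}_D(y)+\epsilon h_A(y)+O(1).$$
This contradicts $\gamma(\mathcal N)>0$.
\end{proof}

\np We now let $Y$ have any dimension. Adjoining one coordinate turns good approximations into points with bounded counting function.

\begin{proposition}\label{ideal}
Assume {\rm(V)}. Let $\fa$ and $w$ be as in \S\ref{monomial}, let $s$ be a tensor of type $(a,b)$, and let $\epsilon>0$. Then
$$w(s)\lambda_\fa(y)\leq(b+\epsilon)h_L(y)+O(1)$$
for all $y\in X'(\KK)$ outside a proper closed subset.
\end{proposition}

\begin{proof}
Cut $Y$ by $\dim Y-1$ hyperplanes with indeterminate coefficients, and extend the constants to an algebraically closed field containing them. We get a smooth irreducible curve $B$ whose function field contains $\KK$. A prime divisor $\mathfrak q$ of $Y$ meets $B$ transversally in $\deg\mathfrak q$ points, each inducing $\ord_{\mathfrak q}$ on $\KK$. The other points of $B$ induce the trivial valuation. So heights are unchanged, and $\lambda_\fa$ becomes a sum of Weil functions over the finite set $S=\fp\cap B$. Zariski density is also preserved. We may therefore assume that $\KK=\kk(B)$ and replace $\lambda_\fa$ by $\lambda=\sum_{v\in S}m_v$, where $m_v(y)\in\ZZ_{\geq0}$ is the Weil function of $\fa$ at $v$ given by a model.

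Replacing $s$ by a tensor power, we may assume that $c=w(s)$ is a positive integer. Let $u$ be the coordinate of $\PP^1$. Choose a resolution $V\to X'\times\PP^1$ on which the reduced preimage $D$ of $\{u=0\}$ has simple normal crossings and the ideal $(\fa,u)$ becomes $\Osh(-G)$. The divisor $G$ is supported on $D$, and $\ord_\Gamma G\leq\ord_\Gamma\fa$ for each component $\Gamma$. By Lemma \ref{pullback}, $s$ defines a nonzero map
$$\mathcal M=\Osh(cG)\otimes L^{-b}\to\Omega^1_V(\log D)^{\otimes a}.$$

Suppose that the proposition fails. Then for each $j$ the points $y$ with $c\lambda(y)>(b+\epsilon)h_L(y)+j$ are dense. Let $g$ be the genus of $B$. By Riemann--Roch there is $u_y\in\KK^\times$ of degree at most $\lambda(y)+g$ with $\ord_v(u_y)\geq m_v(y)$ for $v\in S$. It has at most $\#S+g$ distinct zeros. For each $j$, the points $(y,\tau u_y)$ with $\tau\in\kk^\times$ are dense in $V$. Choose a generic ultrafilter containing all these sets.

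Along it $N^{(1)}_D$ is bounded and $\lambda\to\infty$. Also $h_A=O(h_L+\lambda)=O(\lambda)$ for $A$ ample on $V$. Since $h_G\geq\lambda-O(1)$, we have
$$h_{\mathcal M}\geq c\lambda-bh_L-O(1)\geq\frac{c\epsilon}{b+\epsilon}\lambda-O(1).$$
So $h_A\to\infty$ and $\lim h_{\mathcal M}/h_A>0$, contrary to Proposition \ref{logtensor}.
\end{proof}

\section{Volume functions and framed curves}\label{framed}

Neither this section nor the next uses (V). Let $F$ be a smooth prime divisor on a resolution $X'$ of $X$.

\np{\bf Definition.}
A \emph{framed curve} for $(X',F)$ consists of the following data over $\Kb$: a smooth connected projective curve $C$, a morphism $f:C\to X'$, a nonzero effective divisor $\Sigma$ on $C$, a line bundle $M$ of positive degree, and generically independent maps
$$\theta_1,\dots,\theta_n:M\to f^*T_{X'}.$$
We require that, for a local equation $z$ of $F$, both $f^*z$ and all the $\theta_i(z)$ vanish on the scheme $\Sigma$.

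\begin{proposition}\label{curve}
If $X$ is rationally connected and $r>\rho_F(L)$, then there is a framed curve with $\deg f^*L<r\deg\Sigma$.
\end{proposition}

\begin{proof}
Consider the bundle of lines in $T_{X'}^{\oplus n}\oplus L$, with hyperplane class $\zeta$. Let $\Phi$ be the subvariety of lines in $T_F^{\oplus n}\oplus L|_F$. It is smooth, with local equations $z=\theta_1(z)=\dots=\theta_n(z)=0$, where $\theta_i$ denotes the $i$th tangent component. Let $P$ be the blow-up along $\Phi$, with exceptional divisor $G$.

A section of $a\zeta+bL-cG$ is locally a polynomial in the $dz_j(\theta_i)$ and a fibre coordinate of $L$, where $z_1=z$. In each monomial, the order of the coefficient along $F$ plus the number of factors $dz_1$ is at least $c$. Separate the powers of the last coordinate, polarize, and multiply by a section of a power of $L$. If the section is nonzero, this gives a tensor $s$ of some type $(a',b)$ with $\lord_F(s)\geq c$. Bigness is an open condition and our divisors are defined over $\KK$. So for positive real $a,b,c$,
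\begin{equation}\label{big}
a\zeta+bL-cG\text{ is big}\quad\Longrightarrow\quad c/b\leq\rho_F(L).
\end{equation}

Work now over $\Kb$, and put $D_1=\zeta$ and $D_2=L-rG$. We claim that $t_1D_1+t_2D_2$ is not pseudo-effective for any nonzero $(t_1,t_2)\in\mathbb R^2_{\geq0}$.

Suppose first that $t_2=0$. The bundle $T_{X'}^{\oplus n}\oplus L$ is ample on a general very free rational curve. Mapping $\Osh_{\PP^1}(1)$ to it gives a covering family of curves on $P$ of negative $\zeta$-degree, as required. Suppose next that $t_2>0$. Since $L$ is big on $X'$, the class $a_0\zeta+b_0L-G$ is big for $b_0\gg a_0\gg0$. If the claim failed, we could add $j(t_1D_1+t_2D_2)$ to it and deduce from \eqref{big} that
$$\rho_F(L)\geq\frac{1+jt_2r}{b_0+jt_2}\quad\text{for all }j>0.$$
This contradicts $r>\rho_F(L)$.

Fix an ample class $H$ on $P$. By the claim, the continuous function
$$t_1t_2\Vol(H+t_1D_1+t_2D_2)$$
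has compact support in $\mathbb R^2_{\geq0}$. It attains a positive maximum. At that point the class $\eta=H+t_1D_1+t_2D_2$ is big and $t_1,t_2>0$. Put $p=\dim P$. By \cite[Theorem A]{BFJ}, the volume is differentiable at $\eta$, with derivative $p\langle\eta^{p-1}\rangle$. Hence
$$p\langle\eta^{p-1}\rangle\cdot D_i=-\Vol(\eta)/t_i<0\qquad(i=1,2).$$
By its construction in \cite[\S2]{BFJ}, $\langle\eta^{p-1}\rangle$ is a limit of push-forwards of classes $A^{p-1}$, with $A$ an ample $\QQ$-divisor on a smooth modification of $P$. For a suitable $A$, a general complete intersection curve $C$ thus has $D_1\cdot C<0$ and $D_2\cdot C<0$.

Take $M=\Osh(-\zeta)|_C$, $\Sigma=G|_C$, and the tautological maps $\theta_i$. They are generically independent because $C$ is general. We have $\deg M>0$ and $0\leq\deg f^*L<r\deg\Sigma$.
\end{proof}

\begin{lemma}\label{normalize}
After replacing a framed curve by a finite cover, we may assume that $\Sigma=e(p_1+\dots+p_\kappa)$ with distinct $p_i$, and that some rational function $\psi$ has polar divisor $p_1+\dots+p_\kappa$.
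\end{lemma}

\begin{proof}
For large $j$ there is a function $\psi_0$ with polar divisor $j\Sigma$. Let $e$ be a common multiple of the multiplicities $e_i$ of $\Sigma$, and adjoin a root $\psi$ of $\psi^{je}=\psi_0$. Above a point of multiplicity $e_i$, the ramification index is $e/e_i$ and $\psi$ has a simple pole.
\end{proof}

\section{Constructing Zariski dense approximations}

Let $\KK=\kk(B)$, let $F$ be as in \S\ref{framed}, and suppose that $\nu=\ord_F(\fm_x)>0$. This section proves the following.

\begin{proposition}\label{construct}
Given a framed curve for $(X',F)$, there is a finite extension $\KK'\subseteq\Kb$ of $\KK$ such that
$$\alpha^\ess_x(L;\KK')\leq\frac{\deg f^*L}{\nu\deg\Sigma}.$$
\end{proposition}

\np\label{data}{\bf Two curves in a model.}
Choose a projective model $\cX\to B$ of $X'$ on which the map to $\PP^N$ extends to a morphism $\cX\to\PP^N_\kk$. We still write $L$ for the pull-back of $\Osh(1)$. Let $\cF$ be the closure of $F$, and $B^\circ\subseteq B$ a dense open set over which $\cX$ and $\cF$ are smooth. Normalize the framed curve by Lemma \ref{normalize}, and specialize it to the fibre over a general point $o\in B^\circ$, with $o\neq\fp$. From now on $f$ maps $C$ to $\cX_o$.

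Choose a smooth connected projective curve $D$ and a morphism $\xi:D\to\cF$ such that $D\to B$ is finite and \'etale over $o$, and such that $\xi(d_i)=f(p_i)$ for distinct points $d_1,\dots,d_\kappa$. For instance, normalize a general complete intersection curve in $\cF$ through the $f(p_i)$, and take a connected cover of degree at least $\kappa$ which is unramified over $o$.

Embed $\kk(D)$ in $\Kb$ so that the generic point of $\xi$ maps to $x$. The absolute value of $\Kb$ determines a point $d_0\in D$ above $\fp$. Let $\cX_D$ be a resolution of $\cX\times_BD$, unchanged over $B^\circ$, in which the closure $\cF_D$ of $F_{\kk(D)}$ is non-singular. Then $\xi$ lifts to a section of $\cF_D\to D$. Being non-singular, both $\cX_D$ and $\cF_D$ are smooth over $D$ along this section.

Near $\xi(d_0)$, let $z$ be an equation of $\cF_D$. Write $x=[x_0:\dots:x_N]$, and write the map to $\PP^N$ as $[y_0:\dots:y_N]$, in each case using regular functions with no common zero. By the definition of $\nu$,
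\begin{equation}\label{contact}
x_iy_j-x_jy_i\in(z^\nu)\quad\text{for all }i,j.
\end{equation}
Finally, fix a local parameter $t$ at $o$ and a point $p_0\in C$ outside $\Sigma$.

\np{\bf Passing to mixed characteristic.}
All these data, including the points of $D$ above $o$, are defined over a finitely generated subring $R\subseteq\kk$. After inverting finitely many elements, the properties listed above hold over $R$ and in every fibre. By Cassels' embedding theorem \cite{Cassels}, $R$ embeds in $\Lambda=\ZZ_\ell$ for some prime $\ell$. We change base to $\Lambda$. Until \S\ref{descent}, the letters $B$, $C$, $D$ denote the reductions modulo $\ell$, and $B_\Lambda$, $C_\Lambda$, $D_\Lambda$ the curves over $\Lambda$.

\np\label{cover}{\bf A cover of the base.}
Blow up the closed point $(\ell,t)$ of $B_\Lambda$. The special fibre of the resulting surface $\mathcal P$ is $B\cup\PP^1$. The line has coordinate $t/\ell$ and meets $B$ at infinity.

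Glue $C$ to $D$ by identifying $p_i$ with $d_i$ for $1\leq i\leq\kappa$. At each remaining point of $D$ above $o$, attach a copy of $\PP^1$ by its point at infinity. Map this nodal curve to $B\cup\PP^1$ by $D\to B$, by $\psi$ on $C$, and by the identity on the extra lines. The map is finite, and it is \'etale over the node.

We lift it to the formal completion of $\mathcal P$ on three open sets. Over $B\smallsetminus\{o\}$ use $D_\Lambda$. Over $\PP^1\smallsetminus\{\infty\}$ use $C_\Lambda$ and copies of $\PP^1_\Lambda$. Over the complement of the branch points use the unique \'etale lift. The first two open sets are disjoint, so uniqueness of \'etale lifts glues the three covers. Grothendieck's existence theorem makes the result algebraic. It is a regular surface, since it is \'etale over $\mathcal P$ at the nodes and smooth over $\Lambda$ elsewhere. The extra lines are $(-1)$-curves, and we contract them \cite[\S9.3]{Liu}.

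We obtain a regular projective surface $\cB\to B_\Lambda$ with special fibre $\cB_0=C\cup D$. In particular $D^2=-\kappa$. Its generic fibre is a smooth, geometrically connected cover of the base curve. This cover can be branched only where $D_\Lambda\to B_\Lambda$ is, and where $t/\ell$ is a branch value of $\psi$. All of these points are algebraic over $R$.

Away from $o$, the formal completion $\widehat\cB$ is identified with that of $D_\Lambda$. So $d_0$ gives a section $\sigma$ of $\cB$ over $\Lambda$. Since $D_\Lambda\to B_\Lambda$ is \'etale over $o$, the identification extends uniquely to a $B_\Lambda$-morphism from each infinitesimal neighbourhood of $D$ in $\cB$ to $D_\Lambda$. Composing, we extend $\xi$ to these neighbourhoods. On their intersections with $C$, the extension is constant near $p_i$ with value $f(p_i)$, because $C$ maps to a closed point of $B_\Lambda$.

\np{\bf The deformation problem.}
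Let $\cY\to\widehat\cB$ be the pull-back of $\cX$ over $B^\circ$, glued away from $o$ to the open part of $\cX_D$ where $\cX_D$ and $\cF_D$ are smooth over $D_\Lambda$. It is a smooth formal scheme over $\widehat\cB$, and it maps to $\cX$. It carries a smooth relative divisor, again written $\cF$.

Fix an integer $c\geq1$ such that the bundle $\xi^*T_{\cF/\widehat\cB}\oplus\xi^*\Osh(\cF)$ on $D$ has no $\H^1$ after twisting by any line bundle of degree $(c-1)\kappa$. For a power $q>c$ of $\ell$, put
$$m=(qe-c)\kappa,\qquad\Delta=qeD+m\sigma,\qquad\Delta'=cD.$$
The number $m$ is chosen so that
\begin{equation}\label{degrees}
-\Delta\cdot D=-\Delta'\cdot D=c\kappa.
\end{equation}
We look for sections $y$ of $\cY\to\widehat\cB$ with
\begin{equation}\label{conditions}
y|_{\Delta'}=\xi|_{\Delta'}\quad\text{and}\quad y(\Delta)\subseteq\cF
\end{equation}
as schemes.

These are the sections of an affine modification $\cZ\to\cY$, which we describe locally. Off $D$ it is $\cY$. Near a point of $D$, let $\delta$ and $\delta'$ be equations of $\Delta$ and $\Delta'$. Choose relative \'etale coordinates $z_1,\dots,z_n$ near $\xi$ such that $\cF=\{z_1=0\}$ and such that, over $2\Delta'$, their common zero scheme is $\xi$. Then $\cZ$ is given by
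$$z_1=\delta w_1,\qquad z_j=\delta'w_j\quad(2\leq j\leq n).$$
These charts glue, since they represent the conditions \eqref{conditions} on flat formal $\widehat\cB$-schemes. The $w_j$ are relative \'etale coordinates, so $\cZ$ is smooth over $\widehat\cB$. Changing coordinates, and noting that $\delta'$ and $\delta/\delta'$ vanish on $D$, we see that $\cZ|_D$ is the total space of
$$\mathcal E=\xi^*T_{\cF/\widehat\cB}(-\Delta')|_D\oplus\xi^*\Osh(\cF)(-\Delta)|_D.$$
By \eqref{degrees} and the choice of $c$,
\begin{equation}\label{vanishD}
\H^1\bigl(D,\mathcal E(-d_1-\dots-d_\kappa)\bigr)=0.
\end{equation}

\np{\bf Frobenius and lifting.}
Let $\mathrm{Fr}:C\to C$ be the $q$th power Frobenius. The map $f\circ\mathrm{Fr}$ is constant on each scheme $qp_i$, so it agrees with $\xi$ on $\Delta'\cap C$. It sends $q\Sigma=\Delta\cap C$ into $\cF$. It therefore lifts to a section of $\cZ|_C$. By \eqref{vanishD}, some section of $\mathcal E$ has the same values at the nodes. Together they give a section $\bar y$ of $\cZ$ over $\cB_0$.

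Put $\mathcal T=\bar y^*T_{\cZ/\widehat\cB}$. Then $\mathcal T|_D=\mathcal E$. The bundle $\mathcal T|_C$ is the subsheaf of $\mathrm{Fr}^*f^*T_{\cX_o}$ generated near the nodes by $\delta\,\partial/\partial z_1$ and the $\delta'\,\partial/\partial z_j$ with $j\geq2$. Each $\mathrm{Fr}^*(\theta_i(z_1))$ vanishes on $q\Sigma$. So the $\mathrm{Fr}^*\theta_i$ give an injection with torsion cokernel
$$M^{\otimes q}(-cp_1-\dots-cp_\kappa)^{\oplus n}\to\mathcal T|_C.$$
As $\deg M>0$, we have $\H^1(C,\mathcal T|_C(-p_0))=0$ for all large $q$. By \eqref{vanishD} and the exact sequence
$$0\to\mathcal E(-d_1-\dots-d_\kappa)\to\mathcal T(-p_0)\to\mathcal T|_C(-p_0)\to0,$$
we conclude that $\H^1(\cB_0,\mathcal T(-p_0))=0$.

Fix any $\Lambda$-point of $\cY$ which reduces to $\bar y(p_0)$. The obstruction to lifting a section of $\cZ$ through this point, from modulo $\ell^j$ to modulo $\ell^{j+1}$, lies in the group just shown to vanish. So $\bar y$ lifts to a formal section through the chosen point. This algebraizes to a $B_\Lambda$-morphism $y:\cB\to\cX$. Its degree can be computed on $\cB_0$:
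\begin{equation}\label{height}
\deg y^*L=q\deg f^*L+\deg\xi^*L.
\end{equation}
By \eqref{contact} and \eqref{conditions}, on the generic fibre its image in $\PP^N$ agrees with $x$ to order at least $\nu m$ at $\sigma$.

The chosen point ranges over a full residue polydisc at a smooth point of $\cX\times_{B_\Lambda}\cB$. Hence, for each large $q$, the graphs of these maps are Zariski dense in the generic fibre of this scheme over $\Lambda$.

\np\label{descent}{\bf Returning to $\kk$.}
Let $\kk_1\subseteq\kk$ be the algebraic closure of the fraction field of $R$, and embed it in $\overline\QQ_\ell$ over $R$. By \S\ref{cover}, the geometric generic fibre of $\cB$ is branched only over $\kk_1$-points. It therefore descends to a cover $B'\to B$ over $\kk_1$, which does not depend on $q$. The section $\sigma$ gives a point $\fp'$ above $\fp$, and an isomorphism over $B$ between the complete local rings of $(B',\fp')$ and $(D,d_0)$. This is defined over $\kk_1$ as well, since such isomorphisms differ by roots of unity. Through it $\KK'=\kk(B')$ embeds in the completion of $\Kb$, hence in $\Kb$, and the induced place is $\fp'$.

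Consider the morphisms $B'\to\PP^N$ of degree \eqref{height} whose generic point lies on $X$ and which agree with $x$ to order $\nu m$ at $\fp'$. They form a scheme of finite type over $\kk_1$. Its evaluation map to the closure of $X$ in $\PP^N\times B'$ is dominant over $\overline\QQ_\ell$, hence over $\kk_1$ and over $\kk$. So for every large $q$ there is a Zariski dense set of $y\in X(\KK')$ with
$$h_L(y)=q\deg f^*L+\deg\xi^*L,\qquad\lambda_x(y)\geq\nu(q\deg\Sigma-c\kappa),$$
both computed over $\KK'$. Letting $q\to\infty$, we see that \eqref{roth} fails over $\KK'$ whenever $r\nu\deg\Sigma>\deg f^*L$. This proves Proposition \ref{construct}.\qed

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $r>0$, and suppose that \eqref{roth} holds outside no proper closed subset. We must show that $\rho_x(L)\leq r$. Choose a generic ultrafilter along which $r\lambda_x-h_L\to\infty$. With $\lambda=\lambda_{\fm_x}$, we have $\lambda\to\infty$ and $\lim h_L/\lambda\leq r$.

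Take a resolution on which $\fm_x$ becomes $\Osh(-\sum e_jE_j)$, where $\sum E_j$ has simple normal crossings and all $e_j>0$. Put $\mu_j=\lim\lambda_{E_j}/\lambda$, so that $\sum e_j\mu_j=1$. Let $J$ be the set of $j$ with $\mu_j>0$.

For a positive integer $k$, set $n_j=\lceil k/\mu_j\rceil$ and $\mathfrak b=\sum_{j\in J}\Osh(-n_jE_j)$. Then $\lim\lambda_{\mathfrak b}/\lambda\geq k$. The components of $\bigcap_{j\in J}E_j$ are disjoint. So, up to $O(1)$, $\lambda_{\mathfrak b}$ is the maximum of the functions $\lambda_\fa$ attached to these components in \S\ref{monomial}. Choose a component with $\lim\lambda_\fa/\lambda\geq k$, and let $w$ be its monomial valuation. Proposition \ref{ideal} gives $kw(s)\leq br$ for every tensor $s$ of type $(a,b)$. By \eqref{rho},
$$\rho_x(L)\leq\frac{r}{kw(\fm_x)}=r\Bigl(\sum_{j\in J}\frac{ke_j}{n_j}\Bigr)^{-1}.$$
The right side tends to $r$ as $k\to\infty$. Thus $\alpha^\ess_x(L)\geq\rho_x(L)$, and $\rho_x(L)\geq\beta_x(L)$ by Proposition \ref{compare}.

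Now suppose that $\alpha_x(L)<r<\rho_x(L)$, and let $W$ be the exceptional set in \eqref{roth}. Every sequence with approximation constant less than $r$ eventually lies in $W$. A subsequence of unbounded height lies in one of the finitely many components of $W$. So one of these components computes $\alpha_x(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We have $\rho_x(L)<\infty$. So $X$ is rationally connected, by hypothesis or by Proposition \ref{compare}(c). Choose $F$ with $\rho_F(L)<r\nu$, where $\nu=\ord_F(\fm_x)$. After a further modification, $F$ is smooth. Proposition \ref{curve} gives a framed curve with $\deg f^*L<r\nu\deg\Sigma$. Apply Proposition \ref{construct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Every prime divisor over $X_{\KK'}$ is a component of the base change of a prime divisor over $X$. The base change is \'etale, so it preserves the orders in \eqref{rho}. Since tensors over $\KK$ remain tensors over $\KK'$, the constant $\rho_x(L)$ can only increase. Theorem \ref{lower} over $\KK'$ now gives one inequality, and Theorem \ref{upper} gives the other.
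\end{proof}

\noindent{\bf Remark.}
The hypothesis on $X$ and $x$ in Theorem \ref{upper} cannot simply be dropped. Let $x$ be the vertex of a cone over a non-isotrivial curve of genus at least two. Restricting tensors to a general ruling shows that $\rho_x(L)\leq1$. But by the Mordell conjecture over function fields, proved by Manin and Grauert, $X(\KK')$ is never Zariski dense.

\section{Approximation constants of generic algebraic points}

Let $\KK=\kk(B)$. We prove Theorem \ref{generic} by differentiating an approximation with respect to the parameters of $x$. The idea is related to the treatment of Seshadri constants at very general points in \cite{EL}.

\np\label{existence}{\bf Existence of generic points.}
Suppose that $\kk=\mathbb C$ and that $X$ is rationally connected, and let $\KK_1/\KK$ have degree $d$. The Weil restriction of $X'_{\KK_1}$ to $\KK$ is rationally connected. By \cite{GHS} and \cite[IV.6.10]{Kollar}, a model of it is dominated by a family of sections. A very general member of this family gives a generic point $x\in X(\KK_1)$ of degree $d$. It is defined over $\KK_\fp$ when $\KK_1\subseteq\KK_\fp$.

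\np A generic point is smooth. So Theorem \ref{generic} follows from \eqref{rho:smooth} and the next result, whose exceptional set is explicit.

\begin{proposition}
Let $x$ be generic of degree $d$, let $X'$ be a resolution defined over $\KK_0$, and let $s$ be a tensor of type $(a,b)$. For all $y\in X'(\KK)$ with $y\neq x$ and $s(y)\neq0$,
$$\bigl((1-1/d)\,a+\ord_x(s)\bigr)\lambda_x(y)\leq b\,h_L(y)+O(1).$$
\end{proposition}

\begin{proof}
Let $\KK'=\kk(B')$ be the Galois closure of $\KK(x)$. A derivation of $\kk$ over $\kk_0$ extends uniquely to a derivation of $\KK'$ which kills $\KK_0$. Let $\partial$ be a $\KK'$-linear combination of such derivations. It preserves almost all local rings of $B'$, and has bounded denominators on the others. For $y\in X'(\KK')$, the rule $z\mapsto\partial(z(y))$ on functions defined over $\KK_0$ gives a tangent vector $\partial y$ at $y$. In a model defined over $\kk_0$, the poles of $\partial y$ are bounded by a divisor on $B'$ which does not depend on $y$.

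Choose \'etale coordinates $z_1,\dots,z_n$ on a dense open subset of $X'$, all defined over $\KK_0$. The $nd$ elements $z_l(x_j)$ are algebraically independent over $\KK_0$. Their differentials are therefore independent in $\Omega_{\KK'/\KK_0}=\Omega_{\kk/\kk_0}\otimes_\kk\KK'$. So there are derivations $\partial_1,\dots,\partial_n$ as above with
$$\partial_i(z_l(x_1))=\delta_{il},\qquad\partial_i(z_l(x_j))=0\quad(j\geq2).$$

We may assume that $\lambda_x(y)$ is large. At each place $v$ of $\KK'$ above $\fp$, the point $y$ is then close to exactly one conjugate $x_j$. The order of contact $m$ is the same at all these places, and these orders sum to $[\KK':\KK]\lambda_x(y)$. By Galois symmetry, each conjugate occurs at a proportion $1/d$ of the places. At a place where $x_j$ occurs,
$$\ord_v\bigl(\partial_i(z_l(y))-\partial_i(z_l(x_j))\bigr)\geq m-O(1).$$
Taking $j=1$ shows that $\partial_1y,\dots,\partial_ny$ are linearly independent. At places with $j\geq2$, they all vanish to order at least $m-O(1)$.

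Since $s(y)\neq0$, some contraction $s(y)(\partial_{i_1}y,\dots,\partial_{i_a}y)$ is nonzero. It is a rational section of $y^*L^{\otimes b}$ on $B'$ whose poles are bounded independently of $y$. The tensor $s$ has the same order at every conjugate of $x$. So the section vanishes to order at least $m\ord_x(s)-O(1)$ at every place above $\fp$, and to order at least $m(a+\ord_x(s))-O(1)$ at those with $j\geq2$. Its divisor has degree $[\KK':\KK]\,b\,h_L(y)$, and the inequality follows.
\end{proof}

\end{document}
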